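\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}

\title{The wired Loop $O(1)$ model as a factor of i.i.d.\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Ray and Spinka showed that the wired Loop $O(1)$ model with parameters $(x,y)\in[0,1]^2\setminus\{(1,0)\}$ is a factor of i.i.d.\ on unimodular random rooted graphs of finite expected degree. We remove both assumptions on the graph and find the exact range of parameters: the model is well defined and is a factor of i.i.d.\ on every random rooted graph if and only if $y>0$ or $x<1$. At $(1,0)$ we characterize the exceptional graphs. For $y>0$, a single finitary rule works on all locally finite graphs, and its coding radius has exponential tails uniformly in the graph. For $y=0$ we obtain finitary codings on amenable transitive graphs.
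\end{abstract}

\section{Introduction}

The Loop $O(1)$ model is the high temperature expansion of the Ising model. Hutchcroft \cite{Hcont}, in his work on the Ising phase transition on nonamenable groups, raised the question of when it can be generated equivariantly from independent labels. Angel, Ray and Spinka \cite{ARS} answered this for the wired model under three hypotheses: the graph is unimodular, its expected degree is finite, and both parameters are at most $1$. In this article we determine what happens without these hypotheses.

All graphs are simple and locally finite, and $G=(V,E)$ is infinite and connected. For a set of edges $\eta$, let $\partial\eta$ be the set of vertices of odd degree in $\eta$. Given $x,y\ge0$ and an exhaustion $G_n=(V_n,E_n)$ of $G$ by finite subgraphs, choose $\eta$ with probability proportional to
\begin{equation}\label{eq:model}
x^{|\eta|}\,y^{|\partial\eta\cap V_n|}.
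\end{equation}
For the free boundary condition, $\eta$ ranges over subsets of $E_n$. For the wired one, it ranges over sets of edges having an endpoint in $V_n$. When the weak limits exist and do not depend on the exhaustion, they are called the \textbf{free} and \textbf{wired Loop $O(1)$ measures}. They are known to exist for $x,y\le1$. (In \cite{ARS} the set $\partial\eta$ is recorded as part of the configuration, which makes no difference here.)

An \textbf{anchor} of a random graph is a nonempty finite set of vertices, chosen as a measurable function of the unrooted graph. See Section~\ref{sec:coding} for this notion and that of a graph factor of i.i.d. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $x,y\ge0$.
\begin{enumerate}[a.]
\item If $y>0$ or $x<1$, then on every random rooted graph $(G,\rho)$ the wired Loop $O(1)$ measure exists and is a graph factor of i.i.d.
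\item If $(x,y)=(1,0)$, then it is a graph factor of i.i.d.\ on $(G,\rho)$ if and only if $G$ has an anchor almost surely on the event that it is two-ended.
\item If $y=0$ and $x>1$, then there is a unimodular random rooted graph with degrees at most $4$ on which the wired limit almost surely does not exist.
\end{enumerate}
\end{thm}

An infinite unimodular graph has no anchor, by mass transport, so Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{ARS}. It also covers nonunimodular transitive graphs, which were left open in \cite[Remark 5.5]{ARS}. Question 6.4 of \cite{ARS} asks whether the measures exist and are factors of i.i.d.\ when $\max\{x,y\}>1$. For the wired model, parts (a) and (c) decide at each such parameter whether this holds on all graphs.

When $y>0$ we prove considerably more, and also answer that question for the free model.

\begin{thm}\label{thm:field}
Let $x\ge0$ and $y>0$. On every graph $G$, the free and wired Loop $O(1)$ measures exist and are equal. There is a rule, the same for all graphs, which samples this measure from i.i.d.\ labels and finds the state of an edge $e$ by examining the labelled graph up to a random distance $R_e$ from $e$. Moreover,
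\[ \P(R_e>r)\le Ce^{-cr}\qquad\text{for all }r\ge0, \]
where $C,c>0$ depend only on $x$ and $y$.
\end{thm}

No bound on the degrees or on the volume growth is assumed. Without an external field, we can still make the coding finitary in the amenable setting, for instance on $\Z^d$ at every temperature.

\begin{thm}\label{thm:amenable}
Let $G$ be amenable and vertex-transitive, let $x\in[0,1]$ and let $y=0$. Unless $x=1$ and $G$ is two-ended, the free and wired Loop $O(1)$ measures coincide and are finitary factors of i.i.d.
\end{thm}

We now describe related work. Tim\'ar answered the question of \cite{ARS} on recurrent uniform spanning trees \cite{Tdom} and their question on geodesic cycles \cite{Tgen}. In \cite{Tgen} he also notes that a finitary generating set for the cycle space would lead to a finitary coding of the free model. Ray and Spinka \cite{RS} found finitary codings for the gradient of the Ising model on $\Z^d$, which by duality corresponds to the case $G=\Z^2$ of Theorem~\ref{thm:amenable}. Uniqueness and mixing of the supercritical Loop $O(1)$ model are studied in \cite{HK}. A factor rule valid on all graphs was recently obtained for the free uniform spanning forest \cite{FUSF}.

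For $y=0$ we keep the strategy of \cite{ARS}: sample the FK-Ising model, find a one-ended spanning forest of its infinite clusters, and add up random fundamental cycles. Unimodularity is used there to rule out two-ended FK-Ising clusters and two-ended trees in the wired uniform spanning forest. Both can occur on general graphs, and we show instead that both always have anchors. The other cases are handled by results of Conley, Marks and Tucker-Drob \cite{CMT} and of Bowen, Gir\~ao, Jard\'on-S\'anchez and Terlov \cite{BGJT}. One-ended spanning forests in the measure preserving setting were constructed in \cite{CGMT}.

For $y>0$ the FK-Ising model is not used. We run Eldan's stochastic localization \cite{Eldan}, which Nam, Sly and Zhang \cite{NSZ} used to construct factors of i.i.d.\ for the Ising model on trees. The covariance estimate that controls it is close to the influence bounds of \cite{CLV,CZ}, and we prove it by a swapping argument in the spirit of McQuillan's winding method \cite{McQ}.

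\paragraph{Organization.}
Section~\ref{sec:background} collects definitions and quoted results. In Section~\ref{sec:forest} we construct one-ended forests, and in Section~\ref{sec:two} we treat two-ended clusters. The three theorems are proved in Section~\ref{sec:loop}; the proof of Theorem~\ref{thm:field} can be read on its own. Section~\ref{sec:open} lists open questions.

\section{Background}\label{sec:background}

\subsection{Coding definitions}\label{sec:coding}

A \textbf{graph factor} is a measurable, isomorphism-invariant rule which assigns new marks to a marked graph without reference to the root. A process on a random rooted graph $(G,\rho)$ is a \textbf{graph factor of i.i.d.}\ if it can be obtained by applying such a rule to independent uniform labels on the vertices and edges. As in \cite{ARS}, the rule may depend on the law of $(G,\rho)$. On a transitive graph this is the usual notion of a factor of i.i.d. The factor is \textbf{finitary} if the state of each edge is almost surely found by reading the labels in growing balls around it up to a finite stopping radius. Compositions of finitary factors are finitary.

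Consider a measurable, root-independent family of components of a random subgraph of $G$. We call the family \textbf{anchored} if some graph factor almost surely selects a nonempty finite set of vertices in each of its members. This factor may use the marks present on $G$. In Theorem~\ref{thm:main}(b) there are no marks.

\subsection{Measured graphs}\label{sec:measured}

Let $(G,\rho)$ be a random rooted marked graph whose marks include i.i.d.\ uniform vertex labels $\xi$. Join two rooted marked graphs with distinct labels if one is obtained from the other by moving the root across an edge. This defines a locally finite Borel graph, in which the component of $(G,\rho)$ is a copy of $G$. Its Borel subgraphs are graph factors.

Let $\nu$ be the law of $(G,o)$, where $o$ is the endpoint of a simple random walk of independent geometric length started at $\rho$. A property holds $\nu$-a.e.\ exactly when it almost surely holds at every vertex, so $\nu$ is quasi-invariant under rerooting. Its Radon--Nikodym cocycle assigns positive \textbf{weights} $w(v)$ to the vertices, defined up to a common factor, such that
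\begin{equation}\label{eq:mtp}
\int\sum_v f(o,v)\,d\nu=\int\sum_v f(v,o)\,\frac{w(v)}{w(o)}\,d\nu
\end{equation}
for all measurable $f\ge0$ on doubly rooted marked graphs; see \cite{KM}. Write $w(A)=\sum_{v\in A}w(v)$.

\begin{lemma}\label{lem:light}
A family of components is anchored if and only if almost surely all its members have finite weight.
\end{lemma}
\begin{proof}
A component of finite weight is anchored by its vertices of maximal weight. Conversely, let each vertex of an anchored component $K$ send unit mass to the anchor vertex with the least label. By \eqref{eq:mtp}, the ratio $w(K)/w(o)$ is integrable on the event that $o$ is this vertex.
\end{proof}

A Borel graph is \textbf{hyperfinite} if, off a null set, it is an increasing union of Borel subgraphs with finite components. Such a graph has a Borel spanning tree in almost every component, obtained by successively extending spanning forests of these subgraphs. We use the following three results.

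\begin{thm}\label{thm:borel}
Let $\mathcal G$ be a locally finite Borel graph with a quasi-invariant probability measure.
\begin{enumerate}[a.]
\item {\rm\cite{CFW}} Suppose there are Borel families of probability measures $p_n(u,\cdot)$ on the component of $u$ such that $\|p_n(u,\cdot)-p_n(v,\cdot)\|_1\to0$ for all $u,v$ in a common component. Then $\mathcal G$ is hyperfinite.
\item {\rm\cite{BGJT}} If $\mathcal G$ is hyperfinite and its components are one-ended, then it has a Borel subgraph which is a one-ended spanning tree in almost every component.
\item {\rm\cite{CMT}} If $\mathcal G$ is acyclic and no component is finite or two-ended, then, off a null set, it has a Borel spanning forest all of whose trees are infinite and one-ended.
\end{enumerate}
\end{thm}

We also need the Hopf decomposition and the Chacon--Ornstein lemma; see \cite[Chapters 1 and 3]{Kr}.

\begin{thm}\label{thm:hopf}
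Let $T$ be an invertible nonsingular transformation of a finite measure space, and let $w_n$ be the Radon--Nikodym derivative of $T^n$. Up to a null set, $\{\sum_{n\ge0}w_n<\infty\}$ is the disjoint union of the sets $T^nA$, $n\in\Z$, for some measurable $A$. Moreover, $w_n/(w_0+\dots+w_{n-1})\to0$ almost everywhere.
\end{thm}

\subsection{The FK-Ising model and uniform even subgraphs}

Let $\phi^{\mathsf f}_p$ and $\phi^{\mathsf w}_p$ be the free and wired FK-Ising measures on $G$ without external field. For $p<1$ they are \textbf{deletion tolerant}: for each finite $F\subset E$, the law of $\omega\setminus F$ is absolutely continuous with respect to the law of the sample $\omega$.

The even subgraphs of a graph $\omega$ form a compact group under addition modulo $2$. A sample from its Haar measure is the \textbf{wired uniform even subgraph} of $\omega$. The \textbf{free} one is defined in the same way from the closed subgroup generated by finite cycles. A family of subgraphs is \textbf{locally finite} if each edge lies in finitely many of them.

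Call a spanning forest of $\omega$ \textbf{good} if it induces a spanning tree on each finite cluster, and all its other trees are infinite and one-ended. We quote the following from \cite[Theorems 1.4 and 2.5, Lemma 3.6, Propositions 3.12 and 3.15]{ARS}. None of it requires unimodularity.

\begin{thm}\label{thm:ars}
Let $(G,\rho)$ be a random rooted graph, let $x\in[0,1]$ and put $p=2x/(1+x)$.
\begin{enumerate}[a.]
\item The measure $\phi^{\mathsf w}_p$ is a graph factor of i.i.d.
\item The wired Loop $O(1)$ measure with parameters $(x,0)$ is the law of the wired uniform even subgraph of a sample from $\phi^{\mathsf w}_p$. The same holds with ``free'' throughout.
\item If $(C_i)$ is a locally finite family which topologically generates the even subgraphs of $\omega$, and $(\varepsilon_i)$ are independent fair bits, then $\sum_i\varepsilon_iC_i$ is the wired uniform even subgraph of $\omega$. A good forest $F$ gives such a family: for each $e\in\omega\setminus F$, take the cycle or bi-infinite path in $F\cup\{e\}$.
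\item If $G$ is almost surely transient, its wired uniform spanning forest is a graph factor of i.i.d.
\end{enumerate}
\end{thm}

\section{One-ended forests as factors of i.i.d.}\label{sec:forest}

The following lemma replaces the one-endedness of the wired uniform spanning forest.

\begin{lemma}\label{lem:wusf}
On a transient graph, the two-ended trees of the wired uniform spanning forest $\mathfrak F$ are anchored, by a rule depending only on the graph and on $\mathfrak F$.
\end{lemma}

\begin{proof}
The random interlacement process is a Poisson process of pairs $(W,t)$, where $W$ is a bi-infinite trajectory and $t>0$ is its arrival time. Trajectories hitting a set $A$ arrive at rate $\capa(A)$, where the capacity of an infinite set is the supremum over its finite subsets. When a trajectory is split at its first visit to a given vertex, the law of each half is absolutely continuous with respect to simple random walk from that vertex.

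Let $\tau(v)$ be the first arrival time of a trajectory visiting $v$. Let the parent of $v$ be the vertex from which that trajectory first enters $v$. Hutchcroft \cite{Hint} proved that the edges joining vertices to their parents form a wired uniform spanning forest, and we take $\mathfrak F$ to be this forest. The parent $u$ of $v$ satisfies $\tau(u)\le\tau(v)$.

Write the bi-infinite path of a two-ended tree as $(v_i)_{i\in\Z}$, with $v_{i+1}$ the parent of $v_i$. Both $\tau(v_i)$ and $g(i):=\capa(\{v_j:j\ge i\})$ are non-increasing in $i$. We claim that at least one of them is not constant.

For a trajectory $W$ and a vertex $v$ on it, let $\gamma(W,v)$ be the ray from $v$ obtained by following the first-entrance edges of $W$ backwards. By the Mecke equation, the following holds almost surely for all points $(W,t)$ of the process and all $v$ on $W$: if $\gamma(W,v)$ has infinite capacity, then it is hit by a trajectory arriving before $t$. Suppose now that $\tau(v_i)=t$ for all $i$. Then $A=\{v_j:j\ge0\}$ equals $\gamma(W,v_0)$ for the trajectory $W$ arriving at time $t$, and no earlier trajectory hits it. Hence $\capa(A)<\infty$.

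Simple random walk almost surely visits any fixed set $A$ of finite capacity finitely often. Indeed, $h(u)=\P_u(\text{hit }A)$ is the pointwise limit of the hitting probabilities of finite subsets of $A$. These have Dirichlet energy at most $\capa(A)$, and they lie in the closure $\mathbf D_0$ of the finitely supported functions in the Dirichlet space. So $h\in\mathbf D_0$. Every function in $\mathbf D_0$ tends to $0$ almost surely along the walk \cite{ALP}, whereas $h=1$ on $A$.

As $i\to\infty$, $g(i)$ decreases to the rate of trajectories visiting infinitely many vertices of $A$, which is therefore $0$. Since $g>0$, the claim follows.

Take the first non-constant sequence among the two, and the first rational, in a fixed enumeration, lying strictly between two of its values. Select the last $v_i$ at which the sequence exceeds this rational. This selects one vertex in each two-ended tree.

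It remains to remove the dependence on the interlacement. Let $\pi(v)$ be the conditional probability that $v$ is selected, given the graph and $\mathfrak F$. It is the limit of the conditional probabilities given the restriction of $\mathfrak F$ to balls around $v$, and so is a graph factor. It sums to $1$ on each two-ended tree, and its maximizers in the tree form an anchor.
\end{proof}

\begin{prop}\label{prop:forest}
Let $\omega$ be a random subgraph of a random rooted marked graph, and suppose that its two-ended clusters are anchored. Then a good forest of $\omega$ can be obtained as a graph factor of $\omega$, the marks and additional i.i.d.\ labels.
\end{prop}

\begin{proof}
We use labels to make all finite choices. In particular, we use them to choose a spanning tree in each finite cluster.

\emph{Anchored clusters.} In an infinite anchored cluster, choose one anchor vertex and a breadth-first spanning tree rooted there. Each vertex with infinitely many descendants has at least one child with the same property. Keep the edge to one such child and delete the edges to the other such children. Every resulting tree is a ray with finite trees attached, and so is one-ended. This handles the two-ended clusters.

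\emph{Other recurrent clusters.} By Orey's theorem, the transition probabilities of the lazy random walk on a recurrent graph satisfy $\|p_n(u,\cdot)-p_n(v,\cdot)\|_1\to0$. By Theorem~\ref{thm:borel}(a), the Borel graph formed by the recurrent clusters is hyperfinite. To the one-ended clusters we apply Theorem~\ref{thm:borel}(b). In those with at least three ends we choose Borel spanning trees. These also have at least three ends, so Theorem~\ref{thm:borel}(c) applies.

\emph{Other transient clusters.} Apply Theorem~\ref{thm:ars}(d) to the cluster of the root under $\nu$, conditioned on transience. By quasi-invariance, the resulting rule samples the wired uniform spanning forest of every transient cluster. All its trees are infinite. The two-ended ones are anchored by Lemma~\ref{lem:wusf}, and we treat them as in the first case. To the remaining trees we apply Theorem~\ref{thm:borel}(c).
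\end{proof}

\section{Two-ended FK-Ising clusters}\label{sec:two}

\begin{prop}\label{prop:two}
Let $(G,\rho)$ be a random rooted graph with i.i.d.\ labels $\xi$. Let $p<1$, and given $(G,\rho,\xi)$ let $\omega\sim\phi^{\mathsf w}_p$. Then the two-ended clusters of $\omega$ are anchored.
\end{prop}

The idea is to cut a cluster without an anchor in half. The half has infinite weight, but its starting point can be recognized from the weights, and this contradicts Lemma~\ref{lem:light}.

\begin{proof}
Let $w$ be the weights associated with $(G,\rho,\xi)$. The law of $\omega$ does not depend on the root, so averaging over $\omega$ shows that \eqref{eq:mtp} remains true, with the same weights, when $\omega$ is added to the marks. Thus $w$ does not depend on $\omega$.

Let $\mathcal K$ be the family of two-ended clusters of infinite weight. By Lemma~\ref{lem:light} it suffices to show that $\mathcal K$ is almost surely empty. Suppose it is not. By the same lemma, every anchored subfamily of $\mathcal K$ is almost surely empty. Below, $\partial_EA$ denotes the edge boundary of $A$ within the cluster under consideration.

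\emph{Step 1: blocks.} In $K\in\mathcal K$, consider the finite connected sets $S$ whose removal leaves two infinite components, and among them those minimizing $|S|+|\partial_ES|$. Choose a maximal disjoint family of these in a Borel way (see \cite{KM}). Its members are linearly ordered between the two ends, with finitely many between any two. A first or last member would be an anchor. So the family can be listed as $(S_i)_{i\in\Z}$, uniquely up to shift and reflection.

Fix a direction. Let $U_i$ be the component of $K\setminus S_i$ containing $S_{i+1}$, and put $K_i=U_{i-1}\setminus U_i$. The blocks $K_i$ are finite and partition $K$, and edges between different blocks join consecutive ones. Each $K_i$ is connected: it contains the connected set $S_i$, and a path in $U_{i-1}$ starting in $K_i$ stays in $K_i$ until it meets $S_i$.

Push $\nu$, restricted to $\mathcal K$, forward to the block of the root together with a uniformly chosen direction. By \eqref{eq:mtp}, the shift to the next block is nonsingular, and its $n$th power has derivative $w(K_n)/w(K_0)$. The set $A$ of Theorem~\ref{thm:hopf} selects at most two blocks in each cluster. It therefore anchors the clusters that it meets, and must be null. Hence, almost surely,
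\begin{equation}\label{eq:CO}
\sum_{n\ge0}w(K_n)=\infty
\qquad\text{and}\qquad
\frac{w(K_n)}{w(K_0\cup\dots\cup K_{n-1})}\longrightarrow0 .
\end{equation}

\emph{Step 2: recognizing the start of a half.} Let $J$ be an infinite connected subgraph of $G$ and let $m\ge1$. Call a finite set $A$ of its vertices \emph{$m$-admissible} if $A$ and its complement are both connected in $J$ and $|\partial_EA|\le m$. Call $v$ \emph{$m$-central} in $J$ if for every finite set $B$ of vertices of $J$ there are $m$-admissible sets $A_1\subset\dots\subset A_k$ with
\[ v\in A_1,\qquad |A_1|\le m,\qquad B\subset A_k,\qquad w(A_{j+1})\le2w(A_j)\quad(1\le j<k). \]

Take $J=K^+:=\bigcup_{i\ge0}K_i$, with the edges induced by $\omega$. The sets $K_0\cup\dots\cup K_n$ have boundaries of bounded size. By \eqref{eq:CO}, those with large $n$ show that the vertices of $K_0$ are $m$-central once $m$ is large.

On the other hand, for each $m$ only finitely many vertices of $K^+$ are $m$-central. To see this, let $v\in K_n$ with $n>2m$, and let $A\ni v$ be $m$-admissible. The blocks meeting $A$ form an interval. At most $m$ of them are not contained in $A$, since each such block contains an edge of $\partial_EA$. If $A$ contains a whole block, then it contains all earlier blocks, because its complement is infinite and connected. Therefore
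\[ \text{either}\quad A\subset K_{n-m}\cup\dots\cup K_{n+m}
\qquad\text{or}\qquad A\supset K_0\cup\dots\cup K_{n-m}. \]
A chain as above with $B=K_0$ starts with a set of the first kind and ends with one of the second. When $n$ is large, \eqref{eq:CO} shows that every set of the second kind weighs more than twice as much as every set of the first kind. So $v$ is not $m$-central.

\emph{Step 3: conclusion.} Consider the infinite clusters of $\omega$ in which, for some $m$, the set of $m$-central vertices is finite and nonempty. Taking the least such $m$ anchors them, so almost surely they all have finite weight. Now condition on $(G,\rho,\xi)$, which fixes $w$. By deletion tolerance, the same statement almost surely holds for $\omega\setminus F$, simultaneously for all finite $F$. But $K^+$ is such a cluster when $F$ is the set of edges between $K_{-1}$ and $K_0$, and $w(K^+)=\infty$ by \eqref{eq:CO}. This is a contradiction.
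\end{proof}

\section{Loop $O(1)$ as a factor of i.i.d.}\label{sec:loop}

\subsection{Positive external field}

Let $H$ be a finite graph. For $\eta\subset E(H)$, put $s_e=1$ for $e\in\eta$ and $s_v=1$ for $v\in\partial\eta$, and let $s_i=-1$ for all other $i\in E(H)\cup V(H)$. For $\theta\in\R^{E(H)\cup V(H)}$ define
\[ \mu_\theta(\eta)\propto\exp\Big(\sum_i\theta_is_i\Big). \]
The model \eqref{eq:model} has $\theta_e=\frac12\log x$ and $\theta_v=\frac12\log y$, except that $\theta_v=0$ at vertices outside $V_n$. We measure distances $d$ by identifying each edge with its midpoint.

\begin{lemma}\label{lem:cov}
For every $\kappa\ge0$ there are $a,A>0$ such that, for all $H$, all $\theta$ with $|\theta_v|\le\kappa$ at every vertex, and all edges $e$,
\[ \sum_{i\in E(H)\cup V(H)}e^{a\,d(e,i)}\,|\Cov_{\mu_\theta}(s_e,s_i)|\le A. \]
\end{lemma}

\begin{proof}
Let $\eta,\eta'$ be independent samples, with spins $s,s'$, and let $\Delta$ be their symmetric difference. Given $(\eta,\eta')$, independently declare each vertex \emph{loose} or \emph{tight}. If $\theta_v(s_v+s_v')>0$, then $v$ is loose with probability $e^{-4|\theta_v|}$, and otherwise it is always loose. Thus every vertex is loose with conditional probability at least $q:=e^{-4\kappa}$, and tight vertices have even degree in $\Delta$.

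The joint weight of $\eta$, $\eta'$ and the set of loose vertices is a product over edges and vertices. An edge of $\Delta$ contributes $1$. A loose vertex contributes $1$ if its degree in $\Delta$ is odd, and $e^{-2|\theta_v|}$ if it is even, whatever the value of $s_v$.

At each vertex of even degree in $\Delta$, pair the incident edges of $\Delta$ by a fixed rule depending only on $\Delta$. Linking the pairs at tight vertices splits $\Delta$ into trails. When $e\in\Delta$, let $S$ be the trail containing $e$, regarded as a set of edges and vertices. Exchanging $\eta$ and $\eta'$ on the edges of $S$ preserves $\Delta$ and the spins at tight vertices. It is therefore a measure preserving involution of the event $\{e\in\Delta\}$. It changes the sign of $s_e-s_e'$ and fixes $s_i-s_i'$ for $i\notin S$. Hence
\[ |\Cov(s_e,s_i)|=\tfrac12\big|\E(s_e-s_e')(s_i-s_i')\big|\le2\,\P(e\in\Delta,\ i\in S). \]

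Let $N$ be the number of distinct tight vertices in $S$, with $N=0$ if $e\notin\Delta$. Follow the pairing from $e$ in either direction. Each new vertex ends the trail with conditional probability at least $q$, so $\P(N\ge k)\le2(1-q)^{k/2}$. The trail has at most $N+2$ vertices and $H$ is simple. Thus $|S|\le(N+2)^2$, and $S$ lies within distance $N+2$ of $e$. With $a=q/4$, the sum in the lemma is at most $2\E[(N+2)^2e^{a(N+2)}]$, which is bounded in terms of $q$.
\end{proof}

We next recall stochastic localization. Let $\mu$ be a probability measure on $\{\pm1\}^I$ with $I$ finite. For $Y\in\R^I$, let $m(Y)$ be the mean of the probability measure proportional to $e^{Y\cdot s}\mu(s)$. Since $m$ is Lipschitz, the equation
\begin{equation}\label{eq:sde}
Y(t)=B(t)+\int_0^tm(Y(u))\,du
\end{equation}
has a unique solution for each continuous path $B$. If $B$ is a standard Brownian motion, then $Y$ has the law of $(ts+W(t))_{t\ge0}$, where $s\sim\mu$ and $W$ is an independent Brownian motion. Indeed, for the latter process Bayes' formula shows that the conditional mean of $s$ given the past is $m$ evaluated at the current position. The process $B$ defined from it by \eqref{eq:sde} is then a Brownian motion, by L\'evy's characterization. In particular, $\lim_{t\to\infty}\operatorname{sign}Y(t)$ exists and has law $\mu$. We call it the \emph{output}.

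\begin{proof}[Proof of Theorem~\ref{thm:field}]
The case $x=0$ is trivial, so let $x>0$. Put $\kappa=\frac12|\log y|$ and $b=\frac12|\log x|+2\kappa$, and take $a,A$ from Lemma~\ref{lem:cov}. Use the labels to attach independent Brownian motions $B_f$ to the edges of $G$.

Fix an edge $e$ and an integer $r\ge1$, and let $H$ be the graph formed by the edges within distance $r$ of $e$. Let $Y$ solve \eqref{eq:sde} for the edge spins of the free model on $H$, and let $m$ be its drift. Let $Y'$ and $m'$ be defined likewise for any free or wired model on a finite subgraph containing $H$, in which all vertices of $H$ have weight $y$. Both equations are driven by the same $B_f$.

\emph{Step 1: comparison at finite times.} Put
\[ D(t)=\max_{f\in E(H)}e^{a(r-d(e,f))}\,|Y_f(t)-Y'_f(t)|. \]
We have $m_f(Y(t))=\mu_\theta(s_f)$, where $\theta_g=\frac12\log x+Y_g(t)$ on edges and $\theta_v=\frac12\log y$ on vertices. Conditioning on the edges outside $H$ expresses $m'_f(Y'(t))$ as an average of values $\mu_{\theta'}(s_f)$. Here $\theta'_g=\frac12\log x+Y'_g(t)$ and $\theta'_v=\pm\theta_v$, and the minus sign can occur only when $d(e,v)>r$. So for every edge or vertex $i$ of $H$,
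\[ |\theta_i-\theta'_i|\le(D(t)+2\kappa)\,e^{a(d(e,i)-r)}\le(D(t)+2\kappa)\,e^{a(d(e,f)-r)}\,e^{a\,d(f,i)}. \]
The derivative of $\mu_\theta(s_f)$ in $\theta_i$ is $\Cov(s_f,s_i)$. Applying Lemma~\ref{lem:cov} along the segment from $\theta$ to $\theta'$ gives
\[ e^{a(r-d(e,f))}\,|m_f(Y(t))-m'_f(Y'(t))|\le A\,(D(t)+2\kappa). \]
By \eqref{eq:sde} and Gr\"onwall's inequality, $D(t)\le2\kappa e^{At}$. At time $T:=ar/A$ we obtain
\begin{equation}\label{eq:close}
|Y_e(T)-Y'_e(T)|\le2\kappa .
\end{equation}
This holds whatever the driving paths outside $H$ may be.

\emph{Step 2: the sign is locked.} Let $\mathcal E_r$ be the event that
\[ |Y_e(T)|>b+2\kappa+1+\frac T4
\qquad\text{and}\qquad
|B_e(T+u)-B_e(T)|\le\frac{T+u}4\quad\text{for all }u\ge0 . \]
It depends only on $H$ and the labels on $H$. Since $Y_e(T)$ is distributed as $Ts_e+W_e(T)$, standard Brownian estimates give $\P(\mathcal E_r^c)\le Ce^{-cr}$, with constants depending only on $x$ and $y$.

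Changing the state of $e$ changes exactly two vertex spins. Conditioning on all other edges therefore shows that $m'_e(Y')\ge\tanh(Y'_e-b)$, which exceeds $\frac12$ when $Y'_e\ge b+1$. Suppose that $\mathcal E_r$ occurs and $Y_e(T)>0$. By \eqref{eq:close}, $Y'_e(T)>b+1+T/4$. For as long as $Y'_e$ stays above $b+1$,
\[ Y'_e(T+u)\ge Y'_e(T)+\frac u2-\frac{T+u}4>b+1+\frac u4 . \]
So it stays above $b+1$ forever, and the output at $e$ is $+1$. The case $Y_e(T)<0$ is symmetric. Thus, on $\mathcal E_r$, every model as above has output $\operatorname{sign}Y_e(T)$ at $e$.

\emph{Step 3: the coding.} Let $R_e$ be the least $r$ for which $\mathcal E_r$ occurs, and put $e$ in $\eta$ if the corresponding $Y_e(T)$ is positive. This rule is the same on all graphs, and $\P(R_e>r)\le Ce^{-cr}$. Along any exhaustion, with either boundary condition, Step 2 shows that the finite-volume outputs converge almost surely to $\eta$. Hence both limits exist and equal the law of $\eta$.
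\end{proof}

\subsection{Zero external field}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).} For $y>0$ this follows from Theorem~\ref{thm:field}. Let $y=0$ and $x<1$, so that $p=2x/(1+x)<1$. Sample $\omega\sim\phi^{\mathsf w}_p$ by Theorem~\ref{thm:ars}(a). Using fresh labels, Propositions~\ref{prop:two} and~\ref{prop:forest} give a good forest of $\omega$. With one more fair bit per edge, Theorem~\ref{thm:ars}(c) gives the wired uniform even subgraph of $\omega$. It has the required law by Theorem~\ref{thm:ars}(b).

\emph{Part (b).} Now $\omega=G$. If $G$ has an anchor whenever it is two-ended, the same construction applies.

Conversely, suppose that the wired uniform even subgraph $\eta$ is a graph factor of i.i.d., and condition on a two-ended $G$. As in \cite[Proposition 5.3]{ARS}, let $\chi$ be the parity of $|\eta\cap\partial_EA|$, where $A$ and $V\setminus A$ are infinite and $\partial_EA$ is finite. Up to complementation, any two such sets differ by finitely many vertices, so $\chi$ does not depend on $A$. Adding a bi-infinite path between the two ends preserves the law of $\eta$ and changes $\chi$. Hence $\chi$ is a fair bit.

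Let $I_r(v)$ be the variance of the conditional expectation of $\chi$ given the labels in the ball of radius $r$ around $v$. Since $\chi$ is a function of the labels, there is a least $r$ for which $I_r$ is not identically zero. By orthogonality, $\sum_vI_r(v)\le\frac14$ over any set of vertices whose balls are disjoint. By local finiteness, for each $\varepsilon>0$ only finitely many $v$ satisfy $I_r(v)\ge\varepsilon$. The maximizers of $I_r$ are therefore an anchor, and they depend only on $G$.

\emph{Part (c).} Let $x>1$ and put $z=(x+x^2)/(1+x^3)$, so that $z<1$. Choose $\alpha\in(0,1)$ with $x^{1-\alpha}z^\alpha=1$, and let $U$ be uniform on $[0,1]$. Start with $\Z$. Whenever $\lfloor(i+1)\alpha+U\rfloor>\lfloor i\alpha+U\rfloor$, complete the edge $\{i,i+1\}$ to a triangle with a new vertex. We call the $i$th link \emph{triangular} in this case and \emph{plain} otherwise. The pattern is stationary, so the usual size-biased choice of root makes the graph unimodular.

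Consider the wired model on the part between $-k$ and $\ell$. All links contribute the same parity $\chi$ to the degrees of their integer endpoints. The odds that $\chi=1$ are
\[ c_{-k-1}\,c_\ell\prod_{i=-k}^{\ell-1}r_i,
\qquad
(r_i,c_i)=\begin{cases}(x,\,x)&\text{if link $i$ is plain},\\ \big(z,\,\frac{2x}{1+x^2}\big)&\text{if it is triangular}.\end{cases} \]
Among any $n$ consecutive links, the number of triangular ones is within $1$ of $\alpha n$. So the odds stay in a compact subset of $(0,\infty)$. If link $\ell$ is plain and link $\ell+1$ is triangular, then increasing $\ell$ by one multiplies the odds by $2x/(1+x^2)\ne1$. This happens for infinitely many $\ell$. Hence, along the exhaustion which increases $k$ and $\ell$ in turn, the probability of the local event $\{\chi=1\}$ does not converge.
\end{proof}

\subsection{Finitary coding on amenable graphs}

Here we avoid having to decide whether a cluster is infinite. We remove finite cycles in stages, until every remaining edge visibly cuts off a finite set.

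\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
On an amenable transitive graph, $\phi_p^{\mathsf f}=\phi_p^{\mathsf w}$ for every $p$ by Raoufi \cite{Rao}. By Harel and Spinka \cite{HS}, this equality implies that a sample $\omega$ is a finitary factor of i.i.d. Every cluster of $\omega$ has at most one end. For $x<1$ this follows from Burton--Keane uniqueness and deletion tolerance. For $x=1$ it follows from our hypothesis, since $G$ has at most two ends.

The graph $G$ is unimodular. For each $\delta>0$ it has a finitary random partition into finite cells, such that a given vertex lies in the inner vertex boundary $\partial_VC$ of its cell $C$ with probability at most $\delta$. To construct one, follow \cite{BLPS}: each vertex independently, with probability $\lambda/|A|$, places a randomly oriented copy of a F\o lner set $A$ at itself. Each covered vertex joins the covering copy with the least label, and uncovered vertices are singletons. The boundary probability is at most $e^{-\lambda}+O(\lambda|\partial_EA|/|A|)$.

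\emph{Step 1: the construction.} Put $\omega_0=\omega$. Given $\omega_{n-1}$, take a fresh partition, with a parameter $\delta_n$ to be chosen. In each cell $C$, choose a spanning forest $F_C$ of the induced graph $\omega_{n-1}[C]$ with the same components. Choose it to minimize the number of \emph{through edges}, meaning edges on a path of $F_C$ between two vertices of $\partial_VC$. Replace $\omega_{n-1}[C]$ by $F_C$ in every cell to obtain $\omega_n$. For each deleted edge $e$, let $C_e$ be the cycle in $F_C\cup\{e\}$.

These objects are finitary. After any finite union of cells is removed, $\omega_n$ and $\omega_{n-1}$ have the same components, so every cluster of $\omega_n$ has at most one end. An edge of $F_C$ which is not a through edge is a bridge of $\omega_n$ with a finite side. We call it \emph{settled}. It lies in no even subgraph of $\omega_n$, and in particular in no later cycle $C_e$.

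\emph{Step 2: there are few through edges.} By Proposition~\ref{prop:forest}, $\omega_{n-1}$ has an invariant good forest $\mathcal T$. We use it only for an estimate, so it need not be finitary. Orient each infinite tree towards its end and each finite tree towards a random root. Call a vertex \emph{high} if it has more than $L$ descendants, counting itself. The probability $h_L$ that a given vertex is high tends to $0$ as $L\to\infty$.

For $u\in C$, let $\pi(u)$ be the oriented path from $u$, followed for as long as it stays in $C$. All but at most $L$ of its edges start at high vertices. A component of $\mathcal T[C]$ which misses $\partial_VC$ spans an entire finite cluster, and there are at most $|\partial_VC|$ other components. So adding at most $|\partial_VC|$ edges to $\mathcal T[C]$ restores the components of $\omega_{n-1}[C]$.

Take these added edges, together with the paths $\pi(u)$ from their endpoints and from the vertices of $\partial_VC$. This subgraph connects the vertices of $\partial_VC$ exactly as $\omega_{n-1}[C]$ does. Extend a maximal forest in it to a maximal forest of $\omega_{n-1}[C]$. All through edges of the result lie in the subgraph, so by minimality $F_C$ has at most
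\[ \#\{\text{high vertices in }C\}+(3L+1)\,|\partial_VC| \]
through edges. By mass transport, a given vertex is incident to an unsettled edge of $\omega_n$ with probability at most $2h_L+(6L+3)\delta_n$. Choose $L$, and then $\delta_n$, so that this is at most $1/n$.

\emph{Step 3: the coding.} Almost surely every edge is deleted or settled at some finite stage. It lies in no cycle $C_e$ of a later stage. Thus the family $(C_e)$ is locally finite, and its members containing a given edge can be listed finitarily.

Given any even subgraph of $\omega$, we can add cycles $C_e$ of the first $n$ stages, one stage at a time, to obtain an even subgraph of $\omega_n$. These subgraphs contain no deleted or settled edges, so they converge to the empty graph. Hence $(C_e)$ topologically generates all even subgraphs of $\omega$. As the $C_e$ are finite cycles, the free and wired uniform even subgraphs of $\omega$ have the same law. By Theorem~\ref{thm:ars}(b,c), the sum $\sum_e\varepsilon_eC_e$ is a finitary coding of both Loop $O(1)$ measures.
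\end{proof}

\section{Perspectives and open questions}\label{sec:open}

Theorem~\ref{thm:main}(c) shows that no result covering all graphs is possible on the half-line $y=0$, $x>1$, but we have not classified the graphs there. If all degrees are even, complementation reduces the wired model to parameter $1/x$, as observed in \cite{ARS}, and Theorem~\ref{thm:main}(a) applies.

\begin{question}
Let $G$ be a transitive graph of odd degree which is not two-ended, and let $x>1$ and $y=0$. Does the wired limit exist, and is it a factor of i.i.d.?
\end{question}

A rule as in Theorem~\ref{thm:field}, which reads only a finite part of the graph, does not exist for the wired model at $(1,0)$. On a regular tree it would have to declare some edge open after seeing a finite ball. That ball also occurs in a tree in which the edge has a finite side, and so must be closed. This obstruction disappears when the graph is fixed.

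\begin{question}
For $x\le1$ and $y=0$, is the wired Loop $O(1)$ model a finitary factor of i.i.d.\ on every nonamenable transitive graph?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{ALP} A.~Ancona, R.~Lyons and Y.~Peres, \emph{Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths}, Ann. Probab. 27 (1999).
\bibitem{ARS} O.~Angel, G.~Ray and Y.~Spinka, \emph{Uniform even subgraphs and graphical representations of Ising as factors of i.i.d.}, arXiv:2112.03228.
\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999).
\bibitem{BGJT} M.~Bowen, A.~Gir\~ao, H.~Jard\'on-S\'anchez and G.~Terlov, \emph{Measurable one-ended spanning trees}, arXiv:2509.15000.
\bibitem{CZ} X.~Chen and X.~Zhang, \emph{A near-linear time sampler for the Ising model with external field}, SODA 2023.
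\bibitem{CLV} Z.~Chen, K.~Liu and E.~Vigoda, \emph{Spectral independence via stability with applications to Holant-type problems}, FOCS 2021.
\bibitem{CGMT} C.~Conley, D.~Gaboriau, A.~Marks and R.~Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.
\bibitem{CMT} C.~Conley, A.~Marks and R.~Tucker-Drob, \emph{Brooks' theorem for measurable colorings}, Forum Math. Sigma 4 (2016).
\bibitem{CFW} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).
\bibitem{Eldan} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).
\bibitem{HK} U.~T.~Hansen and F.~R.~Klausen, \emph{The supercritical Loop O(1) and random current models: uniqueness and mixing}, arXiv:2603.28520.
\bibitem{HS} M.~Harel and Y.~Spinka, \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. 27 (2022).
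\bibitem{Hint} T.~Hutchcroft, \emph{Interlacements and the wired uniform spanning forest}, Ann. Probab. 46 (2018).
\bibitem{Hcont} T.~Hutchcroft, \emph{Continuity of the Ising phase transition on nonamenable groups}, arXiv:2007.15625.
\bibitem{KM} A.~Kechris and B.~Miller, \emph{Topics in Orbit Equivalence}, Springer, 2004.
\bibitem{Kr} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.
\bibitem{McQ} C.~McQuillan, \emph{Approximating Holant problems by winding}, arXiv:1301.2880.
\bibitem{NSZ} D.~Nam, A.~Sly and L.~Zhang, \emph{Ising model on trees and factors of IID}, Comm. Math. Phys. 389 (2022).
\bibitem{FUSF} OpenAI, \emph{The free uniform spanning forest is a factor of IID}, preprint, github.com/openai/math, 2026.
\bibitem{Rao} A.~Raoufi, \emph{Translation-invariant Gibbs states of the Ising model: general setting}, Ann. Probab. 48 (2020).
\bibitem{RS} G.~Ray and Y.~Spinka, \emph{Finitary codings for gradient models and a new graphical representation for the six-vertex model}, Random Structures Algorithms 61 (2022).
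\bibitem{Tdom} \'A.~Tim\'ar, \emph{Factor of iid's through stochastic domination}, arXiv:2306.15120.
\bibitem{Tgen} \'A.~Tim\'ar, \emph{On invariant generating sets for the cycle space}, arXiv:2306.15119.
\end{thebibliography}

\end{document}
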